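\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\EOP}{\hfill$\Box$}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\per}{\operatorname{per}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The Tripartite Corr\'adi--Hajnal Theorem for Every Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a tripartite graph whose classes have size $N$. Suppose that
the minimum degrees of the three pairs of classes are each at least $N/2$
and add up to at least $2N$. We prove that $G$ contains $N$ disjoint
triangles unless $N$ is an odd multiple of $3$ and $G$ is Catlin's graph.
No lower bound on $N$ is needed, which solves a problem of Magyar and
Martin. We also prove that a $k$-partite graph with classes of size $N$,
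in which each vertex has at most $d$ non-neighbors in each other class,
contains $N$ disjoint copies of $K_k$ whenever $N\ge(k+C\log^4k)d$, where
$C$ is an absolute constant.
\end{abstract}

\section{Introduction}

Many theorems of extremal graph theory give a minimum degree that forces a
spanning subgraph. For a spanning family of disjoint triangles the answer
is due to Corr\'adi and Hajnal~\cite{CH}, and for larger cliques to Hajnal
and Szemer\'edi~\cite{HS}. These theorems hold for graphs of every order.
Their exact multipartite versions have been known only for very large
graphs.

Call a $k$-partite graph {\bf balanced} if its classes have a common size
$N$. It is {\bf covered} with copies of $K_k$ if it contains $N$ disjoint
ones. Fischer~\cite{F} conjectured that this happens whenever each vertex
has at least $(1-1/k)N$ neighbors in each other class. A construction of
Catlin~\cite{C} is a counterexample for odd $k$, and the modified
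conjecture~\cite{KO} says that there is no other. For $k=3$, Catlin's
graph is the graph $\Gamma_3(N/3)$ of Section~\ref{sDEFS}.

\begin{theorem}[Magyar--Martin~\cite{MM}]\label{tMM}
There is an $N_0$ such that, for $N\ge N_0$, a balanced tripartite graph
on $3N$ vertices in which all vertices have at least $2N/3$ neighbors in
both other classes can be covered with triangles, unless it is
$\Gamma_3(N/3)$ with $N/3$ odd.
\end{theorem}

The proof uses the Regularity Lemma, and Magyar and Martin asked how to
remove $N_0$. For arbitrary $N$, Johansson~\cite{J} obtained a cover from
degree $2N/3+\sqrt N$. Ergemlidze and Molla~\cite{EM} allowed the three
pairs of classes to have different minimum degrees
$\delta_1,\delta_2,\delta_3\ge N/2$. They found $N-1$ disjoint triangles
when $\delta_1+\delta_2+\delta_3\ge2N$, and a cover when the sum is at
least $(2+\epsilon)N$ and $N$ is large. Our main theorem contains all of
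these results.

\begin{theorem}\label{tMAIN}
Let $N\ge1$ and let $G$ be a balanced tripartite graph on $3N$ vertices.
Suppose that the bipartite graphs between its classes have minimum degrees
$\delta_1,\delta_2,\delta_3\ge N/2$ with
\[ \delta_1+\delta_2+\delta_3\ge 2N . \]
Then $G$ can be covered with triangles, unless $N/3$ is an odd integer and
$G=\Gamma_3(N/3)$.
\end{theorem}

In particular, Theorem~\ref{tMM} holds with $N_0=1$. The bound $N/2$ is
needed even to guarantee a perfect matching between two classes. The bound
$2N$ cannot be lowered either. Let $N=3t-1$, choose $t$ vertices in each
class of the complete tripartite graph, and delete all edges among them.
The minimum degrees add up to $2N-1$, and there is an independent set of
size $N+1$.

For more classes, the modified conjecture was proved for large $N$ by
Martin and Szemer\'edi~\cite{MS} when $k=4$, and by Keevash and
Mycroft~\cite{KM} for each fixed $k$. Suppose that each vertex has at most
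$d$ non-neighbors in each other class, so that the conjectured condition
is $N\ge kd$. For $d=1$ and large $k$, Yuster~\cite{Y} showed that
$N\ge1.78k$ suffices. Zhang recently treated this case
asymptotically~\cite{Z1}, and then proved a conjecture of Loh and
Sudakov~\cite{Z2}. The latter implies that $N\ge(k+o(k))d$ suffices for
all $d$, as $k\to\infty$. We reduce the term $o(k)$ to a power of
$\log k$.

\begin{theorem}\label{tMANY}
There is an absolute constant $C$ with the following property. Let
$k\ge2$ and let $G$ be a balanced $k$-partite graph on $kN$ vertices in
which each vertex has at most $d$ non-neighbors in each other class. If
$N\ge(k+C\log^4k)d$, then $G$ can be covered with copies of $K_k$.
\end{theorem}

Theorem~\ref{tMAIN} is proved in two stages, both elementary.
Theorem~\ref{tSWITCH} in Section~\ref{sSWITCH} finds a rigid configuration
in a graph that just fails to have a cover. Theorem~\ref{tEXTREME} in
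Section~\ref{sEXTREME} shows that this configuration determines the graph.
Section~\ref{sMANY} proves Theorem~\ref{tMANY} and is independent of these
two sections.

\subsection{Definitions}\label{sDEFS}

We write $u\sim v$ for adjacency and $+$ for disjoint union. A vertex
{\bf misses} the vertices of other classes that are not adjacent to it.
Logarithms are natural.

There are three {\bf types}, $1$, $2$ and $3$. The pairs $(1,1)$, $(2,3)$
and $(3,2)$ are {\bf incompatible} and all other pairs are {\bf
compatible}. Each class of $\Gamma_3(t)$ has $t$ vertices of each type,
and vertices in different classes are adjacent exactly when their types
are compatible. In a cover of $\Gamma_3(t)$, every triangle must have one
vertex of type $1$ and two vertices of the same type, $2$ or $3$. So $3t$
must be even. For even $t$, taking $t/2$ triangles of each of the six such
patterns gives a cover.

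Until the end of Section~\ref{sEXTREME}, $G$ has classes $A,B,C$ of size
$N$. The pairs $(B,C)$, $(A,C)$ and $(A,B)$ have minimum degree at least
$N-\alpha$, $N-\beta$ and $N-\gamma$, respectively, where
$\alpha,\beta,\gamma$ are integers with
\begin{equation}\label{eHYP}
 0\le\beta,\gamma\le\alpha\le N/2,\qquad \alpha+\beta+\gamma\le N .
\end{equation}
Up to the names of the classes, this is the hypothesis of
Theorem~\ref{tMAIN}. Put $m=N-\beta-\gamma$. Then
\[ m\ge\alpha,\beta,\gamma\qquad\mbox{and}\qquad 3m\ge N . \]

A vertex of $A$ {\bf fits} an edge of $(B,C)$ if together they form a
triangle. Every such edge is fitted by at least $m$ vertices, and every
vertex of $A$ fits at least $m$ edges of any perfect matching of $(B,C)$.
To {\bf assign} a subset of $A$ to a set of edges is to give its vertices
distinct edges that they fit. Thus $G$ can be covered if and only if $A$
can be assigned to some perfect matching of $(B,C)$. For such a matching
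$M$, let
\[ S(M)=\{a\in A : A\setminus\{a\}\mbox{ can be assigned to }M\} . \]
We call $M$ {\bf nearly good} if $S(M)\neq\emptyset$.

\subsection{A Proposition on Nearly Good Matchings}\label{sPROP}

Suppose that $G$ cannot be covered and that $M$ is nearly good. Write
$A=\{a_0,\dots,a_{N-1}\}$ and $M=\{e_0,\dots,e_{N-1}\}$, where
$e_i=b_ic_i$ with $b_i\in B$ and $c_i\in C$, and $a_i$ is assigned to
$e_i$ for $i\ge1$. Form a digraph on the indices, with loops allowed, in
which $i\to j$ if $a_i$ fits $e_j$.

To {\bf shift} along a path $i_0\to\dots\to i_s$ is to reassign $a_{i_r}$
to $e_{i_{r+1}}$ for all $r<s$. This frees $a_{i_s}$ and leaves $e_{i_0}$
vacant. We allow $s=0$. No cycle or loop contains $0$, since it would give
a cover. Let $P$ be the set of nonzero indices reachable from $0$, and let
$Q$ be the set of nonzero indices from which $0$ is reachable. These sets
are disjoint. Put
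\[ S=S(M),\qquad W=\{a_j:j\in Q\},\qquad T=\{e_j:j\in Q\cup\{0\}\} . \]
These are the usual sets of the Dulmage--Mendelsohn
decomposition~\cite{DM}.

\begin{proposition}\label{pDM}
With this notation, the following hold.
\begin{enumerate}
\item[(i)] $S=\{a_j:j\in P\cup\{0\}\}$, and the edges of $M$ fitted by
vertices of $S$ are exactly the $|S|-1$ edges $e_j$ with $j\in P$. Also
$m<|S|\le N-m$.
\item[(ii)] Only vertices of $W$ fit edges of $T$, and $m\le|W|\le2m-1$.
\item[(iii)] There is $P_0\subseteq P$, with $|P_0|\ge m$, such that every
index of $P$ reaches every index of $P_0$ by a path in $P$.
\item[(iv)] There is $Q_0\subseteq Q$, with $|Q_0|\ge m$, such that no arc
enters $Q_0$ from outside, and every index of $Q_0$ reaches every index of
$Q$ by a path in $Q$.
\end{enumerate}
\end{proposition}

\noindent{\bf Proof.} Every arc that starts in $P\cup\{0\}$ ends in $P$,
and every arc that ends in $Q\cup\{0\}$ starts in $Q$. So $|P|,|Q|\ge m$,
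and hence $|P|,|Q|\le N-1-m\le2m-1$. The vertices $a_j$ with
$j\in P\cup\{0\}$ fit only $|P|$ edges, so an assignment of $N-1$ vertices
must omit one of them. Each of them can be omitted, by shifting along a
path from $0$. This gives (i) and (ii).

Let $P_0$ be a minimal nonempty subset of $P$ that no arc leaves. It is
strongly connected and has at least $m$ elements. Since
$|P\setminus P_0|<m$, every index of $P$ sends an arc to $P_0$. This gives
(iii), and reversing the arcs gives (iv). \EOP

\medskip
By shifting from $0$ and relabeling $S$, we may make any vertex of $S$
play the role of $a_0$. This does not affect $P$, $Q$, $Q_0$, $W$ or $T$.
After such a change we choose $P_0$ anew.

\section{The Switching Theorem}\label{sSWITCH}
\subsection{Statement of the Theorem}

Suppose that $N=3m$. A {\bf frame} consists of a partition
$A=A_1+A_2+A_3$ into sets of size $m$, distinct vertices
$y_1,y_2,y_3\in B$ and $z_1,z_2,z_3\in C$, and a perfect matching
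$J=J_1+J_2+J_3$ of the rest of $(B,C)$, with $|J_t|=m-1$ for each $t$. We
require two properties.
\begin{itemize}
\item[(F1)] If $s$ and $t$ are compatible, then $y_s\sim z_t$, and both
$y_s$ and $z_s$ are adjacent to all of $A_t$. If they are incompatible,
then $y_s$ and $z_s$ miss all of $A_t$.
\item[(F2)] Every vertex of $A_t$ fits every edge of $J_t$. For $t=2,3$,
no other vertex fits an edge of $J_t$.
\end{itemize}

\begin{theorem}\label{tSWITCH}
Suppose that $G$ satisfies (\ref{eHYP}), has a nearly good matching, and
cannot be covered with triangles. Then $\alpha=\beta=\gamma=m=N/3$ and $G$
has a frame.
\end{theorem}

\subsection{Proof of the Theorem}

Choose a nearly good matching $M$ with $|S(M)|$ as large as possible, and
use the notation of Section~\ref{sPROP}. Trying to enlarge a reachable set
is an idea familiar from work on equitable coloring; see~\cite{KK}. We
begin with a triangle that meets two edges of $T$.

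\begin{lemma}[Crossing Lemma]\label{lCROSS}
There are $u\in S$ and $j\in Q_0$ such that $ub_jc_0$ or $ub_0c_j$ is a
triangle.
\end{lemma}

Name the ends of $e_0$ and $e_j$ so that
$\{e_0,e_j\}=\{y_1z_3,\,y_3z_1\}$ and the triangle is $uy_3z_3$, with
$y_1,y_3\in B$. We may assume that $a_0=u$. Since $u$ does not fit
$y_1z_3$, it misses $y_1$. Let $M'=M\setminus\{e_0,e_j\}$ and
$T'=T\setminus\{e_0,e_j\}$. Shifting along paths in $Q$ that start at $j$
shows that
\begin{equation}\label{eFREE}
 W\setminus\{x\}\mbox{ can be assigned to }T'\mbox{ for every }x\in W .
\end{equation}

By Proposition~\ref{pDM}(ii), some $w\in W$ fits both $e_0$ and $e_j$.
Assign $W\setminus\{w\}$ to $T'$ and leave the vertices outside $W$ where
they are. Now each $e\in M'$ has a vertex $a(e)$, and only $u$ and $w$ are
free. Both fit $y_3z_3$. Furthermore $y_1$ misses $z_1$, or else
$uy_3z_3$ and $wy_1z_1$ would complete a cover.

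Call an edge $bc\in M'$ {\bf switchable} if $b\sim z_1$ and $c\sim y_1$.
As $y_1$ and $z_1$ miss each other, at most $2\alpha-2\le2m-2$ edges of
$M'$ are not switchable. The vertex $y_1$ misses at most $m$ vertices of
$A$, one of which is $u$. So there is $i\in P_0$ with $a_i\sim y_1$.
Consider two disjoint families of edges of $M'$:
\begin{itemize}
\item the edges $e\in T'$ with $a(e)\sim y_1$. There are at least $m-1$ of
them, since at least $m$ vertices of $W$ fit $y_1z_3$;
\item the edges fitted by $a_i$. There are at least $m$ of them, and their
indices are in $P$.
\end{itemize}
One of the families contains a switchable edge $e=y_2z_2$. We switch to
the perfect matching
\[ M^*=(M'\setminus\{e\})\cup\{y_1z_2,\;y_2z_1,\;y_3z_3\} \]
and write $S^*=S(M^*)$.

Suppose that $e$ is in the first family. Assign $a(e)$ to $y_1z_2$ and $w$
to $y_3z_3$, so that only $u$ is free. The edges with index in $P$ and
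their vertices are untouched, so shifting gives $S\subseteq S^*$. Since
$u$ can replace $w$, we also have $w\in S^*$. This contradicts the choice
of $M$.

Therefore $e=e_l$ with $l\in P$, and $a_i$ fits $e$. Shift along a path in
$P$ from $l$ to $i$. Then assign $a_i$ to $y_1z_2$ and $u$ to $y_3z_3$. By
(\ref{eFREE}), $M^*$ is nearly good and $W\subseteq S^*$. Since $w$ can
replace $u$, we also have $u\in S^*$.

Let $J_1$ be the set of edges of $M\setminus\{e\}$ fitted by $u$. It is
disjoint from $T$, and $|J_1|\ge m-1$. Each edge of
$T'+J_1+\{y_3z_3\}\subseteq M^*$ is fitted by a vertex of $S^*$, and
$|T'|=|W|-1$. Proposition~\ref{pDM}(i), applied to $M^*$, gives
\[ N-m\ \ge\ |S^*|\ \ge\ |W|+|J_1|+1\ \ge\ 2m\ \ge\ N-m . \]
So equality holds throughout. Thus $N=3m$, which forces
$\alpha=\beta=\gamma=m$. Also $|W|=m$, $|J_1|=m-1$, $|S^*|=2m$, and the
vertices of $S^*$ fit no edge of $M^*$ outside $T'+J_1+\{y_3z_3\}$.

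Define
\[ A_1=S^*\setminus W,\quad A_2=A\setminus S^*,\quad A_3=W,\quad
   J_3=T',\quad J_2=M'\setminus(J_1\cup J_3\cup\{e\}) . \]
These sets have the required sizes. For $t=2,3$, the edges of
$J_t\cup\{y_1z_t,y_tz_1\}$ are fitted only by vertices of $A_t$, and hence
by all $m$ of them. A vertex of $A_1$ fits at least $m$ edges of $M$, so
it fits every edge of $J_1\cup\{y_2z_2\}$. The same count in $M^*$ shows
that it fits $y_3z_3$.

This proves (F2) and the adjacencies in (F1). A vertex of $A_1$ adjacent
to $y_1$ would fit $y_1z_3$. A vertex of $A_2$ adjacent to $y_3$ would fit
$y_3z_1$. A vertex of $A_3$ adjacent to $y_2$ would fit $y_2z_1$. All
three are impossible, and the same reasoning applies to $z_1,z_2,z_3$. So
we have a frame. \EOP

\subsection{Proof of the Crossing Lemma (Lemma~\ref{lCROSS})}

Since $|S|>m\ge\beta$, some vertex of $S$ is adjacent to $c_0$. We may
assume that it is $a_0$. Then $a_0$ misses $b_0$. As $b_0$ misses at most
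$m$ vertices of $A$, there is $i\in P_0$ with $a_i\sim b_0$. The vertex
$a_i$ does not fit $e_0$, so it misses $c_0$. Let
\[ X=\{l : b_l\sim a_0,\ b_l\sim c_0\},\qquad
   Y=\{l : c_l\sim a_i,\ c_l\sim b_0\} . \]
None of $X$, $Y$, $Q_0$ contains $0$, and
\[ |X|+|Y|+|Q_0|\ge(N-\gamma-\alpha)+(N-\beta-\alpha)+m
   =N+2(m-\alpha)\ge N . \]
So two of these sets meet. If one of the two is $Q_0$, we are done.

Otherwise take $l\in(X\cap Y)\setminus Q_0$. Replace $e_0$ and $e_l$ by
$b_lc_0$ and $b_0c_l$, and assign $a_0$ to $b_lc_0$. In the original
digraph, $l$ has at least $m$ out-neighbors and none is in $Q_0$. At most
$N-1-2m<m$ indices lie outside $P_0\cup Q_0\cup\{0\}$. Hence $l$ sends an
arc to $0$ or to $P_0$.

In the first case $a_l$ fits $b_0c_l$. In the second case there is a path
from $l$ to $i$ that avoids $0$. Shifting along it frees $a_i$, which fits
$b_0c_l$. Either way $G$ is covered, a contradiction. \EOP

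\section{The Extreme Case}\label{sEXTREME}
\subsection{Statement of the Theorem}

\begin{theorem}\label{tEXTREME}
Suppose that $\alpha=\beta=\gamma=m=N/3$, that $G$ has a frame, and that
$G$ cannot be covered with triangles. Then $G=\Gamma_3(m)$ and $m$ is odd.
\end{theorem}

Theorem~\ref{tMAIN} follows from this. Let $G$ satisfy (\ref{eHYP}) and
have no cover. Since $\alpha\le N/2$, Hall's theorem gives a perfect
matching in $(B,C)$. So if we add the missing edges between $A$ and
$B\cup C$ one at a time, a cover eventually appears. Let $G'$ be the last
graph without one. It satisfies (\ref{eHYP}) with the same
$\alpha,\beta,\gamma$. Only one triangle of the next graph's cover uses
the new edge, so $G'$ has a nearly good matching.

By Theorems~\ref{tSWITCH} and~\ref{tEXTREME}, $\alpha=\beta=\gamma=N/3$
and $G'=\Gamma_3(N/3)$ with $N/3$ odd. Every vertex of this graph has
exactly $2N/3$ neighbors in each other class, so $G=G'$.

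\subsection{Proof of the Theorem}

In any frame of $G$, we can assign any $m-1$ vertices of $A_t$ to $J_t$.
It follows that
\begin{equation}\label{eINC}
 y_s\mbox{ misses }z_t\mbox{ whenever $s$ and $t$ are incompatible.}
\end{equation}
Indeed, if $y_1\sim z_1$, then the last vertices of $A_1,A_2,A_3$ fit
$y_3z_3$, $y_2z_2$, $y_1z_1$, respectively. If $y_2\sim z_3$, they fit
$y_2z_3$, $y_1z_2$, $y_3z_1$. The pair $y_3,z_2$ is symmetric.

Say that $b\in B$ has type $s$ if it has the same neighbors as $y_s$ in
$A\cup\{z_1,z_2,z_3\}$. Say that $c\in C$ has type $t$ if it has the same
neighbors as $z_t$ in $A\cup\{y_1,y_2,y_3\}$. The vertices of $A_t$ have
type $t$.

\begin{lemma}[Type Lemma]\label{lTYPE}
Both ends of every edge of $J$ have types, and these types are compatible.
\end{lemma}

So every vertex has a type. The vertices of a given type in $B$, or in
$C$, are all missed by one vertex of $A$. Hence there are at most $m$, and
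so exactly $m$, of each type in each class.

Let $b\in B$ and $c\in C$ have incompatible types $s$ and $t$. We claim
that $b$ misses $c$. If $b=y_s$ or $c=z_t$, this follows from
(\ref{eINC}). Otherwise Lemma~\ref{lTYPE} shows that $b$ and $c$ lie on
different edges $bc'$ and $b'c$ of $J$. Replace these by the edges $y_sc'$
and $b'z_t$, and let $b$ and $c$ take the places of $y_s$ and $z_t$. By
the definition of type, (F1) and (F2) still hold. Applying (\ref{eINC}) to
the new frame proves the claim.

Thus $G$ is a spanning subgraph of $\Gamma_3(m)$, and the degree condition
gives equality. Since $G$ has no cover, $m$ is odd. \EOP

\subsection{Proof of the Type Lemma (Lemma~\ref{lTYPE})}

Let $bc\in J_t$. The {\bf defects} of $bc$ are the non-edges among the six
pairs $bz_s$ and $y_sc$, $s=1,2,3$. By (\ref{eINC}), each $y_s$ and each
$z_s$ is in at most $m-1$ defects. So the edges of $J$ have at most
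$6(m-1)=2|J|$ defects in total.

We can cover $J\setminus\{bc\}$ while leaving unused any two chosen
vertices of $A_t$ and any one chosen vertex of each other $A_s$. Each row
of the table below is a way to try to finish the cover. It lists four
pairs, each with the set that is to supply its third vertex. By (F1), the
last two pairs always succeed, so the first two cannot both succeed.
\[
\begin{array}{c|c|llll}
\mbox{row}&t&&&&\\ \hline
1&3& bz_1\ (A_3)& y_1c\ (A_3)& y_2z_2\ (A_2)& y_3z_3\ (A_1)\\
2&3& bz_2\ (A_1)& y_1c\ (A_3)& y_2z_1\ (A_2)& y_3z_3\ (A_3)\\
3&3& bz_3\ (A_1)& y_1c\ (A_3)& y_2z_2\ (A_2)& y_3z_1\ (A_3)\\
4&3& bz_2\ (A_1)& y_3c\ (A_3)& y_2z_1\ (A_2)& y_1z_3\ (A_3)\\
5&3& bz_2\ (A_1)& y_2c\ (A_2)& y_1z_3\ (A_3)& y_3z_1\ (A_3)\\ \hline
6&1& bz_2\ (A_1)& y_3c\ (A_1)& y_2z_1\ (A_2)& y_1z_3\ (A_3)\\
7&1& bz_1\ (A_3)& y_2c\ (A_1)& y_1z_2\ (A_2)& y_3z_3\ (A_1)
\end{array}
\]
We also use the images of these rows under two symmetries: exchanging $B$
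with $C$, and exchanging type $2$ with type $3$.

We first show that $bc$ has at least two defects. Let $t=3$; the case
$t=2$ is symmetric. Both $b$ and $c$ are adjacent to all of $A_3$. Each of
the $2m$ vertices of $A_1\cup A_2$ misses at least one of them, and so, by
the degree condition, exactly one. By symmetry, assume that some vertex of
$A_1$ is adjacent to $b$. If $y_1\sim c$, then rows 1--3 give the three
defects $bz_1$, $bz_2$, $bz_3$. Otherwise $y_1c$ is a defect, and row 4
gives another among $bz_2$ and $y_3c$.

If $t=1$, then row 6 and its image give one defect among $bz_2$, $y_3c$
and one among $bz_3$, $y_2c$. Comparing with the total, we see that every
edge of $J$ has exactly two defects.

Return to $t=3$, with some vertex of $A_1$ adjacent to $b$. The defects
must be $y_1c$ and one of $bz_2$, $y_3c$. If a vertex of $A_1$ were
adjacent to $c$, then by symmetry $bz_1$ would be a defect too. So $c$
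misses all of $A_1$. It is therefore adjacent to all of $A_2$, and $b$
misses all of $A_2$. As $y_2\sim c$, row 5 shows that the second defect is
$bz_2$. Thus $b$ has type $3$ and $c$ has type $1$.

Finally let $t=1$. Neither $bz_1$ nor $y_1c$ is a defect. Let
$\{s,s'\}=\{2,3\}$. By row 7 and its images, if $y_s\sim c$ then $b$
misses all of $A_{s'}$, and if $b\sim z_s$ then $c$ misses all of
$A_{s'}$. No vertex misses all of $A_2\cup A_3$, so each of $b$ and $c$ is
in a defect. Hence the two defects are $bz_{s'}$ and $y_{s'}c$ for the
same $s'\in\{2,3\}$. Then both $b$ and $c$ miss all of $A_{s'}$, and both
have type $s$. \EOP

\section{More Than Three Classes}\label{sMANY}
\subsection{Notation and Tools}

Matrices in this section are real and $N\times N$, and $\one$ is the
all-ones matrix. Products, quotients, absolute values and inequalities of
matrices are taken entrywise. A {\bf line} is a row or a column. For a set
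$X$ of rows and a set $Y$ of columns, $H(X,Y)$ is the sum of the entries
of $H$ in $X\times Y$, and we always write $x=|X|/N$ and $y=|Y|/N$. The
sum of all entries of $fw$ is $\langle f,w\rangle$. The operator norm is
$\|\cdot\|$, and $\|\cdot\|_q$ is the $\ell_q$ norm of the singular
values. We use three known results.

\begin{itemize}
\item A doubly stochastic matrix has permanent at least
$N!/N^N\ge e^{-N}$ (Egorychev~\cite{Eg}, Falikman~\cite{Fa}).
\item A $0$--$1$ matrix with $n$ ones in each row has permanent at most
$(n!)^{N/n}$ (Bregman~\cite{B}).
\item If $q\ge2$ and $\Delta_1,\Delta_2,\dots$ are matrix martingale
differences with $\|\Delta_t\|_q\le g_t$ for constants $g_t$, then
\begin{equation}\label{eRX}
 \Bigl(\E\Bigl\|\sum_t\Delta_t\Bigr\|_q^q\Bigr)^{2/q}\le(q-1)\sum_tg_t^2
\end{equation}
(Ricard and Xu~\cite{RX}; see also \cite[Section 4]{HNTW}).
\end{itemize}

Like Yuster~\cite{Y}, we add one class at a time by a random perfect
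matching. Keeping weights on the available choices, and equalizing their
rates of loss, are standard devices of the semi-random method~\cite{MR}.
The link between the entropy of a fractional matching and the number of
perfect matchings appears in the work of Cuckler and Kahn~\cite{CK}.

\subsection{Proof of Theorem~\ref{tMANY}}

If $N\ge2(k-1)d$, then Hall's theorem lets us add the classes one at a
time, as MacKeigan observed (see~\cite{Y}). So, by enlarging $C$, we may
assume that $k$ exceeds any given absolute constant. We may also assume
that $d\ge1$, so that $N\ge k$. Let
\[ L=\log k,\qquad \kappa=\frac1{100L},\qquad \sigma=\frac{10^5L^3}{k},
   \qquad \theta=\frac{1-\varphi(100\sigma)}{k}, \]
where $\varphi(p)=p-\sigma\log p$. Then $1/(2k)\le\theta\le1/k$ and
$1/\theta=k+O(L^4)$. For $C$ large enough, we may therefore increase $d$
to the real number $\theta N$.

Define $p_1=1$ and, for $1\le t\le k$,
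\[ \rho_t=\frac{\theta}{p_t-\sigma},\qquad p_{t+1}=(1-\rho_t)p_t . \]
If $p_t\ge100\sigma$, then $\rho_t\le\kappa$, $p_{t+1}\ge\sigma$ and
\[ \varphi(p_t)-\varphi(p_{t+1})=\rho_tp_t+\sigma\log(1-\rho_t)\le\theta .
\]
As $\varphi$ increases on $[\sigma,1]$, induction gives $p_t\ge100\sigma$
for all $t\le k+1$. Hence $\theta\le p_t-p_{t+1}\le2\theta$, and
\begin{equation}\label{eSUMS}
 \sum_{t\le k}\frac{\theta}{p_t}\le\sum_{t\le k}\rho_t
 \le\log\frac1{p_{k+1}}\le L,\qquad
 \sum_{t<j}\frac{\theta}{p_t^2}
 \le\sum_{t<j}\Bigl(\frac1{p_{t+1}}-\frac1{p_t}\Bigr)\le\frac1{p_j} .
\end{equation}

Call a doubly stochastic matrix $w$ {\bf $p$-spread} if its entries are at
most $1/((p-\sigma)N)$ and
\begin{equation}\label{eSPREAD}
 w(X,Y)\le(2xy+\sigma/p)N\qquad\mbox{for all }X,Y .
\end{equation}
Both sides of (\ref{eSPREAD}) are affine in the indicator vector of $X$.
So it also holds when $X$ is replaced by row weights in $[0,1]$ with sum
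$xN$. The next lemma supplies spread matrices, and the one after it turns
them into random bijections.

\begin{lemma}[Flow Lemma]\label{lFLOW}
Let $100\sigma\le p\le1$. Let $F$ be a $0$--$1$ matrix with all line sums
at least $pN$, and let $0\le R\le H\le F$ with $H\le1.1R$. Suppose that
\begin{itemize}
\item[(G1)] $\|R-p\one\|\le\sqrt{\sigma p}\,N/10$;
\item[(G2)] at most $\sigma N/10$ lines of $H$ have sum less than
$(p-\sigma/2)N$;
\item[(G3)] $H(X,Y)\ge(p-\sigma)(x+y-1)N^2$ whenever $x,y\ge2/3$.
\end{itemize}
Then some $p$-spread matrix is zero wherever $F$ is zero.
\end{lemma}

\begin{lemma}[Sampling Lemma]\label{lSAMPLE}
Let $n$ be a positive integer and let $w$ be doubly stochastic with
entries at most $1/(e^2n)$. For a bijection $\pi$ from rows to columns,
put $\nu_w(\pi)=e^N\prod_uw(u,\pi(u))$.
\begin{enumerate}
\item[(i)] There is a probability distribution $\mu_w$ on bijections such
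that $\Pr\{\pi(u)=c\}=w(u,c)$ for all $u,c$, and
$\E\log(\mu_w(\pi)/\nu_w(\pi))\le0$.
\item[(ii)] For every matrix $f$ with $|f|\le\one$,
\[ \sum_\pi\nu_w(\pi)\exp\Bigl(\sum_uf(u,\pi(u))-\langle f,w\rangle\Bigr)
   \le\exp\Bigl(\langle f^2,w\rangle+\frac{N\log(en)}{n}\Bigr) . \]
\end{enumerate}
\end{lemma}

For a $p_t$-spread matrix we take $n=\lfloor p_tk/8\rfloor$, which is
allowed since $N\ge k$. The last term in (ii) is then at most
$\epsilon_t:=18NL\theta/p_t$. By (\ref{eSUMS}),
$\sum_t\epsilon_t\le18NL^2$.

\medskip\noindent{\bf The process.} Let the classes be $V_1,\dots,V_k$. At
step $t$ we choose a bijection $\pi_t:V_t\to[N]$. For $t\le j$ we keep
matrices $R_{j,t}$ and $H_{j,t}$, indexed by $V_j\times[N]$, starting from
$R_{j,1}=H_{j,1}=\one$. For $v\in V_t$, let $F_t(v,c)=1$ if $v$ is
adjacent to $\pi_s^{-1}(c)$ for all $s<t$, and let $F_t(v,c)=0$ otherwise.
All line sums of $F_t$ are at least $N-(t-1)d\ge p_tN$.

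Step $t$ is {\bf good} if $p_t,F_t,R_{t,t},H_{t,t}$ satisfy the hypotheses
of Lemma~\ref{lFLOW}. In that case let $w_t$ be a matrix given by the
lemma, chosen by a fixed rule. Otherwise let $w_t=\one/N$. Either way
$w_t$ is $p_t$-spread. Draw $\pi_t$ from $\mu_{w_t}$. If all steps are
good, then the sets $\{\pi_1^{-1}(c),\dots,\pi_k^{-1}(c)\}$ are cliques
that cover $G$.

After step $t$ we update the matrices of each $j>t$. Fix $j$ and drop it
from the notation. For $v\in V_j$, let $Z(v,c)$ be the indicator that $v$
misses $\pi_t^{-1}(c)$. Its expectation, given the earlier steps, is
\[ \bar Z(v,c)=\sum_{u\in V_t,\ u\not\sim v}w_t(u,c)\le\rho_t . \]
All line sums of $Z$ and $\bar Z$ are at most $d$. Put
$\Lambda=(\rho_t\one-\bar Z)/(\one-\bar Z)$, whose entries lie in
$[0,\rho_t]$, and set
\[ R_{t+1}=R_t(\one-Z)(\one-\Lambda),\qquad
   H_{t+1}=H_t(\one-Z)(\one-(1-2\kappa)\Lambda) . \]
The ratio of the two final factors lies between $1$ and $1+4\kappa\rho_t$,
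and $e^{4\kappa L}<1.1$. So we always have $0\le R_j\le H_j\le F_j$ and
$H_j\le1.1R_j$. It remains to show that, with positive probability,
(G1)--(G3) hold at every step $j$.

\medskip\noindent{\bf Condition (G1).} The matrices
\[ \Delta_t=\frac{R_{t+1}}{p_{t+1}}-\frac{R_t}{p_t}
   =\frac{R_t(\bar Z-Z)}{p_t(\one-\bar Z)} \]
are martingale differences. The entries of $|\Delta_t|$ are at most
$2/p_t$, and its line sums are at most $h_t=4d/p_t$. So
$\|\Delta_t\|\le h_t$ and $\|\Delta_t\|_2^2\le2Nh_t/p_t\le kh_t^2$. It
follows that $\|\Delta_t\|_L\le k^{1/L}h_t=eh_t$. By (\ref{eRX}) and
(\ref{eSUMS}),
\[ \bigl(\E\|R_j-p_j\one\|^L\bigr)^{1/L}\le4eN\sqrt{L\theta p_j}
   \le e^{-2}\sqrt{\sigma p_j}\,N/10 . \]
By Markov's inequality, (G1) fails at step $j$ with probability at most
$k^{-2}$.

\medskip\noindent{\bf A recursion.} Fix $X\subseteq V_j$ and
$Y\subseteq[N]$, and let
\begin{align*}
 D_t&=p_t|X||Y|-H_t(X,Y), & b_t&=\rho_tp_t|X||Y|,\\
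 a_t&=(H_tZ)(X,Y), & \bar a_t&=(H_t\bar Z)(X,Y) .
\end{align*}
Since $\rho_t\le\kappa$, we have
$(1-2\kappa)\Lambda\le(1-\kappa)(\rho_t\one-\bar Z)$. Therefore
\[ H_{t+1}(X,Y)\ge H_t(X,Y)-a_t-(1-\kappa)\bigl(\rho_tH_t(X,Y)-\bar a_t
   \bigr) . \]
Equivalently, $D_{t+1}\le(1-(1-\kappa)\rho_t)D_t+\xi_t$, where
\[ \xi_t=a_t-\bar a_t-\kappa(b_t-\bar a_t) . \]
As $D_1=0$, we obtain
\begin{equation}\label{eREC}
 D_j\le\sum_{t<j}\omega_t\xi_t,\qquad
 \omega_t:=\prod_{t<s<j}\bigl(1-(1-\kappa)\rho_s\bigr)
 \le\min\Bigl\{1,\frac{2p_j}{p_t}\Bigr\} .
\end{equation}
The last bound holds because $\omega_t\le e^{2\kappa L}p_j/p_{t+1}$.

\medskip\noindent{\bf Condition (G2).} Let $X\times Y$ be a single line.
Then $0\le a_t\le d\le b_t\le2d$. Condition on the steps before $t$. The
variable $\eta=b_t-a_t$ lies in $[0,2d]$, and
$\xi_t=(1-\kappa)\E\eta-\eta$. For $0\le s\le\kappa/d$,
\[ \E e^{-s\eta}\le1-s\E\eta+s^2d\,\E\eta\le e^{-s(1-\kappa)\E\eta}, \]
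so $\E e^{s\xi_t}\le1$. With (\ref{eREC}), this gives
$\E e^{\kappa D_j/d}\le1$ unconditionally. Hence
\[ \Pr\{D_j>\sigma N/2\}\le e^{-\kappa\sigma/(2\theta)}\le k^{-4} . \]
There are $2N$ lines, so by Markov's inequality (G2) fails at step $j$
with probability at most $20k^{-4}/\sigma\le k^{-2}$.

\medskip\noindent{\bf Condition (G3).} Let $x,y\ge2/3$, and put $z=x+y-1$
and $\tau=(1-x)(1-y)$. Then $z\ge1/3$ and $xy=z+\tau$. Fix $t<j$ and any
outcome of the earlier steps.

For $u\in V_t$, choose reals $d_u\le d$ with $\sum_ud_u=d|X|$ such that
$u$ misses at most $d_u$ vertices of $X$. This is possible because there
are at most $d|X|$ non-edges between $V_t$ and $X$. Define
\[ f(u,c)=\begin{cases}
   \sum_{v\in X,\ v\not\sim u}H_t(v,c)-d_u & \mbox{if }c\in Y,\\
   d-d_u & \mbox{if }c\notin Y. \end{cases} \]
The entries of $f$ lie in $[-d,0]$ in the columns of $Y$, and in $[0,d]$
elsewhere. For every choice of $\pi_t$,
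\[ \sum_uf(u,\pi_t(u))=a_t-dzN,\qquad
   \langle f,w_t\rangle=\bar a_t-dzN . \]
The weights $1-d_u/d$ add up to $(1-x)N$. So by (\ref{eSPREAD}), the
columns outside $Y$ contribute at most $dN(2\tau+\sigma/p_t)$ to
$\langle f,w_t\rangle$. Since $dzN\le b_t$, it follows that
\[ \langle|f|,w_t\rangle\le b_t-\bar a_t+2dN(2\tau+\sigma/p_t) . \]

Let $\zeta_t=2\kappa dN(2\tau+\sigma/p_t)$. For $0\le s\le\kappa/d$ we
have $s^2f^2\le s\kappa|f|$. So Lemma~\ref{lSAMPLE}(ii), applied to $sf$,
gives
\begin{equation}\label{eMGF}
 \sum_{\pi_t}\nu_{w_t}(\pi_t)\,e^{s(\xi_t-\zeta_t)}\le e^{\epsilon_t} .
\end{equation}
Define
\[ \Phi_{j,X,Y}=\frac{\kappa}{d}\sum_{t<j}\omega_t(\xi_t-\zeta_t) . \]
By (\ref{eSUMS}) and (\ref{eREC}),
\[ \sum_{t<j}\omega_t\zeta_t\le4\kappa(2Lp_j\tau+\sigma)N^2
   \le(p_j\tau+\sigma/6)N^2 . \]
If $X,Y$ violate (G3) at step $j$, then $D_j>(p_j\tau+\sigma/3)N^2$. In
that case
\begin{equation}\label{eBIG}
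 \Phi_{j,X,Y}>\frac{\kappa\sigma N}{6\theta}\ge100NL^2 .
\end{equation}

Let $\Phi$ be the maximum of $0$ and all the $\Phi_{j,X,Y}$. It is a
function of the sequence $(\pi_1,\dots,\pi_k)$. Such a sequence has
probability $\mu=\prod_t\mu_{w_t}(\pi_t)$, and we also give it the weight
$\nu=\prod_t\nu_{w_t}(\pi_t)$. Sum over $\pi_k,\dots,\pi_1$ in turn, using
(\ref{eMGF}) for $t<j$ and Lemma~\ref{lSAMPLE}(ii) with $f=0$ for the
other steps. This bounds each sum $\sum\nu\,e^{\Phi_{j,X,Y}}$, and also
$\sum\nu$, by $e^{18NL^2}$. Hence
\[ \sum\nu\,e^{\Phi}\le(k4^N+1)e^{18NL^2}\le e^{19NL^2} . \]
Lemma~\ref{lSAMPLE}(i), applied at each step, gives
$\E\log(\mu/\nu)\le0$. By Jensen's inequality,
\[ \E\Phi\le\E\log\frac{\nu e^\Phi}{\mu}\le\log\sum\nu\,e^\Phi\le19NL^2 .
\]
By (\ref{eBIG}), the probability that (G3) fails at any step is at most
$0.19$.

All steps are therefore good with probability at least $0.81-2/k>0$.
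\EOP

\subsection{Proof of the Flow Lemma (Lemma~\ref{lFLOW})}

Call the lines counted in (G2) {\bf light}. Let $H^*$ agree with $F$ on
the light lines and with $H$ elsewhere. Then $H\le H^*\le F$, and all line
sums of $H^*$ are at least $(p-\sigma/2)N$. By the max-flow min-cut
theorem, there is a doubly stochastic $w\le H^*/((p-\sigma)N)$ provided
that
\begin{equation}\label{eCUT}
 H^*(X,Y)\ge(p-\sigma)(x+y-1)N^2\qquad\mbox{for all }X,Y .
\end{equation}

By (G3) and symmetry we may assume that $x<2/3$. Let $U$ be the complement
of $Y$ and let $u=1-y$. By (G1), (G2) and the inequality
$2\sqrt{\sigma x\cdot pu}\le\sigma x+pu$,
\begin{align*}
 H^*(X,U)/N^2&\le1.1pxu+0.11\sqrt{\sigma pxu}+\sigma(x+u)/10\\
 &\le0.8pu+0.2\sigma x\ \le\ (p-\sigma)u+\sigma x/2 .
\end{align*}
The rows of $X$ have total sum at least $(p-\sigma/2)xN^2$. Subtracting
gives (\ref{eCUT}).

It remains to check (\ref{eSPREAD}). By (G1),
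$R(X,Y)\le(1.05pxy+0.05\sigma)N^2$. Each light line has sum $1$ in $w$, so
\[ w(X,Y)\le\frac{1.1R(X,Y)}{0.99pN}+\frac{\sigma N}{10}
   \le(2xy+\sigma/p)N . \]
Thus $w$ is $p$-spread. \EOP

\subsection{Proof of the Sampling Lemma (Lemma~\ref{lSAMPLE})}

(i) By Birkhoff's theorem some distribution has marginals $w$. Let $\mu_w$
be one of maximum entropy. By the minimax theorem, its entropy equals
\[ \inf_\lambda\bigl(\log\per\lambda-\langle\log\lambda,w\rangle\bigr), \]
where $\lambda$ ranges over matrices with positive entries. Scaling a line
of $\lambda$ does not change this expression. So by Sinkhorn's scaling
theorem we may take $\lambda$ to be doubly stochastic. Then
$\log\per\lambda\ge-N$, and
$\langle\log\lambda,w\rangle\le\langle\log w,w\rangle$ by Jensen's
inequality, where $0\log0=0$. The entropy is thus at least
$-N-\langle\log w,w\rangle=-\E\log\nu_w(\pi)$, which proves (i).

(ii) Let $s_u=\sum_cw(u,c)e^{f(u,c)}$ and
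$\tilde w(u,c)=w(u,c)e^{f(u,c)}/s_u$. Each row of $\tilde w$ has sum $1$
and entries at most $1/n$. So it is a convex combination of rows that have
$n$ entries equal to $1/n$ and all others zero. The permanent is linear in
each row, and $n!\le en(n/e)^n$. Bregman's theorem therefore gives
\[ \per\tilde w\le\bigl((n!)^{1/n}/n\bigr)^N\le e^{-N}(en)^{N/n} . \]
The left side of (ii) equals
$e^{N-\langle f,w\rangle}\per(\tilde w)\prod_us_u$. Since
$e^r\le1+r+r^2$ for $|r|\le1$, we have
$\prod_us_u\le\exp(\langle f,w\rangle+\langle f^2,w\rangle)$, and (ii)
follows. \EOP

\section{Open Problems}

Theorem~\ref{tMAIN} settles the modified Fischer conjecture for $k=3$. For
$k\ge4$ we have not proved it for every $N$: Theorem~\ref{tMANY} falls
short by the term $C\log^4k$.

For three classes, Ergemlidze and Molla~\cite{EM} raised the possibility
that only the two largest minimum degrees need to average $2N/3$, the
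third being at least $N/2$. That hypothesis still gives $3m\ge N$, so
Proposition~\ref{pDM} remains true. However, our counts of triangles and
of switchable edges use $\alpha\le m$, and we leave that question open.

\end{document}
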